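\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\title{Fourier sampling on finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\sprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

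\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give quantum circuits of size polynomial in $m$ and $\log q$ which measure the Lusztig series of a
representation of a unitary, symplectic or orthogonal group in $m$ variables over $\F_q$, for odd $q\gg m^2$.
They perform weak and strong Fourier sampling outside fractions $O(1/q)$ and $O(m/q)$ of the spectrum.
The outcomes are encoded by Gauss sums.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group.
The quantum Fourier transform of $G$ is the change of basis of $\ell^2(G)$ from the delta functions
to the normalized matrix coefficients of the irreducible representations.
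Its main use in algorithms is to carry out two measurements.
\emph{Weak Fourier sampling} projects a vector onto one of the isotypic components of a representation of $G$ (cf.~\cite{Har}).
\emph{Strong Fourier sampling} projects a vector of $\ell^2(G)$ onto one of the matrix coefficients in the Fourier basis.

One would like to have circuits of size polynomial in $\log\abs{G}$ for these tasks.
They exist for abelian groups \cite{Kit} and for symmetric groups \cite{Bea}.
For a group of Lie type of rank $n$ over $\F_q$ the general construction of Moore--Rockmore--Russell \cite{MRR}
has size $q^{O(n)}$, which is exponential both in $n$ and in $\log q$.
Childs and van Dam \cite{CvD} single out the classical groups as an important open case.
Recently Bruinsma, Posta, Stokvis, Grinko and Ozols \cite{BPS} constructed a Fourier transform
of size polynomial in $\log q$ for $\GL_2(\F_q)$.

Our question is whether Fourier sampling on a classical group is possible in time polynomial
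in the rank and in $\log q$ \emph{simultaneously}.
We show that it is, in the sense described below, once the field is large compared with the rank.

Let $G$ be the unitary, symplectic or orthogonal group of a space of dimension $m$ over $E$,
where $E=\F_{q^2}$ in the first case and $E=\F_q$ otherwise.
Assume that $q$ is odd and that $q\ge C_0m^2$ for a suitable absolute constant $C_0$.
Deligne--Lusztig theory attaches to an irreducible representation $\pi$ a multiset $s(\pi)$ of multiplicative characters,
which we call its \emph{parameter}. The representations with a given parameter form a geometric Lusztig series.
(For orthogonal groups see \S\ref{sec: DL}.)
We say that $\pi$ is \emph{regular} if $s(\pi)$ has no repeated element.
To a parameter $s$ we attach a vector $\sig(s)$ of $O(\log\abs{G})$ twisted Gauss sums, its \emph{signature}.
The twists are drawn at random once and for all, and the signatures of different parameters are then far apart.
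We obtain circuits of size polynomial in $m$, $\log q$ and $\log(1/\eps)$, where $\eps$ is the error, for the following tasks.
\begin{enumerate}
\item The projective measurement of the parameter, on an arbitrary vector of any representation of $G$ whose
group action can be implemented efficiently (Theorem \ref{thm: main}). The outcome is an approximation of $\sig(s)$.
\item The projection onto any prescribed Lusztig series, and in particular onto the isotypic component of any prescribed
regular representation (Corollary \ref{cor: proj}).
\item Weak Fourier sampling on the regular representations. These have Plancherel measure $1-O(1/q)$ (Corollary \ref{cor: weak}).
\item Strong Fourier sampling in a Gelfand--Tsetlin basis, on all but a fraction $O(m/q)$ of the basis vectors of $\ell^2(G)$
(Theorem \ref{thm: strong}).
\end{enumerate}
To our knowledge, no bound polynomial in both $m$ and $\log q$ was known for any of these tasks.

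This falls short of a circuit for the Fourier transform itself, and we should say how.
The circuits append a label to a Fourier basis vector without erasing the vector.
They do not separate the members of a non-regular series, and they do not cover fixed $q$.
Finally, the labels are not the standard ones.
Two outcomes can be compared in classical polynomial time, and an outcome can be compared with a given parameter
in quantum polynomial time, but we do not know how to compute $s$ from $\sig(s)$ in polynomial time.

The argument rests on the central elements
\begin{equation} \label{eq: Gamma}
\Gamma_\chi=\abs{\mathfrak g}^{-\frac12}\sum_{g\in G}\chi(\det(1+g))\,g\in\C[G],
\end{equation}
where $\mathfrak g$ is the Lie algebra and $\chi$ is a character of $E^*$.
As a linear combination of group elements, $\Gamma_\chi$ has total weight about $\abs{G}^{\frac12}$, so it cannot be applied
term by term in polynomial time.
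However, $\ell^2(G)$ embeds in a degenerate principal series of a classical group in $2m$ variables, and there
$\Gamma_\chi$ becomes a corner of the standard intertwining operator.
The latter is a product of $O(m^2)$ Fourier transforms in two variables.
This gives a circuit for $\Gamma_\chi$ (Proposition \ref{prop: circuit}).
The eigenvalues of $\Gamma_\chi$ are products of Gauss sums (Proposition \ref{prop: eigen}), and as functions of $\chi$
they are almost orthogonal for different parameters (Lemma \ref{lem: sep}).
Phase estimation therefore separates the series. No recursion on the rank is involved.

Most of the ingredients are known in other contexts.
The embedding is that of the doubling method of Piatetski-Shapiro--Rallis \cite{GPSR}, and the eigenvalues of $\Gamma_\chi$
are the finite field analogues of the gamma factors of Lapid--Rallis \cite{LR}; see Girsch--Zelingher \cite{GZ}.
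They were computed by Yost-Wolff--Zelingher \cite{YZ}.
The description of intertwining operators by Fourier transforms goes back to Gelfand--Graev (cf.~\cite{KL}).
Van Dam and Seroussi \cite{vDS} showed how a quantum computer produces abelian Gauss sums as phases.
Phase estimation of central elements was used to detect representations of symmetric groups by Ben Geloun--Ramgoolam \cite{BR}.
Yun proved in the appendix to \cite{NZ} that twisted Gauss sums determine a character, up to Frobenius, when $q$ is large
compared with the degree. We need a quantitative variant, which we take from Katz's work \cite{Kat}.
What is new is that the operators \eqref{eq: Gamma} have small circuits, and that they suffice for Fourier sampling.

The sections are arranged as follows.
In \S\ref{sec: eff} we collect some standard facts about quantum circuits.
In \S\ref{sec: param} we define parameters and show that Gauss sums separate them.
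The operators $\Gamma_\chi$ are studied in \S\ref{sec: doubling}.
Weak and strong sampling are treated in \S\ref{sec: weak} and \S\ref{sec: strong}.
The appendix contains two estimates which bound the exceptional part of the spectrum uniformly in the rank.

\subsection{Notations}
Throughout, $F=\F_q$ with $q$ odd, and $E$ is either $F$ or its quadratic extension.
We put $Q=\abs{E}$ and $\bar x=x^q$ for $x\in E$. We fix a non-trivial character $\psi$ of $F$.
Multiplicative characters are extended by zero to non-invertible elements.

Let $V$ be an $m$-dimensional space over $E$ with a non-degenerate form $\sprod\cdot\cdot$, linear in the first variable.
The form is symmetric or alternating if $E=F$, and skew-hermitian otherwise.
Let $G$ be its isometry group and $G^\circ$ the group of $F$-points of the identity component.
Let $n$ be the absolute rank and $\nu$ the number of positive roots, so that $\abs{\mathfrak g}=q^{2\nu+n}$.
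We put $N=m$ in the unitary case and $N=2n$ otherwise. Thus $N\le m$.

The \emph{Plancherel measure} on $\Irr G$ gives $\pi$ the mass $d_\pi^2/\abs{G}$, where $d_\pi=\dim\pi$.
In any unitary representation of $G$, $\Pi_\pi$ is the projection onto the $\pi$-isotypic component.

All implied constants are absolute, and $C_0$ is a sufficiently large absolute constant. We assume that
\begin{equation} \label{eq: large}
q\ge C_0m^2.
\end{equation}
(This is not used in \S\ref{sec: eff} and \S\ref{sec: doubling}.)
\emph{Polynomial} always means polynomial in $m$, $\log q$ and $\log(1/\eps)$, where $0<\eps<\frac12$.
A finite field is given together with a generator of its multiplicative group, and a character is given by its exponent.

\section{Some efficient operators} \label{sec: eff}

Our finite sets $S$ consist of strings of polynomial length, so that $\ell^2(S)$ is a subspace of a register of qubits.
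An operator between such subspaces is extended by zero.
A function is \emph{computable} if it can be evaluated in quantum polynomial time.
For instance, discrete logarithms in finite fields, and hence multiplicative characters, are computable \cite{Sho}.

\begin{definition}
An operator $L:\ell^2(S)\rightarrow\ell^2(S')$ is \emph{efficient} if for every $\eps$ one can construct
in polynomial time a quantum circuit $\mathcal U$, using ancillas, such that
\[
\norm{L-(1\otimes\bra0)\,\mathcal U\,(1\otimes\ket0)}\le\eps.
\]
Vectors and scalars are regarded as operators with source $\C$.
A unitary representation $\rho$ of $G$ is efficient if $\sum_g\ket g\bra g\otimes\rho(g)$ is efficient.
\end{definition}

An efficient operator has norm at most one.
If it is an isometry then the ancillas return to $\ket0$ up to an error $O(\sqrt\eps)$,
so the circuit implements $L$ in the usual sense.
The left and right regular representations are efficient.
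The following facts are standard; see \cite{CvD} and \cite{GSLW}.

\begin{lemma} \label{lem: std}
The following operators are efficient.
\begin{enumerate}
\item Adjoints, products and tensor products of polynomially many efficient operators, the mean of two of them,
and uniformly constructed families of them controlled by a register.
\item The operator induced by a partially defined injection which is computable together with its inverse,
and multiplication by a computable function of absolute value at most one.
\item The Fourier transform of a vector space over a finite field.
\item The uniform unit vector of a computable subset of density at least $\frac13$ in an interval of integers.
\item The operator $e^{iL}$, if $L$ is efficient and self-adjoint.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem: unif}
The uniform unit vectors of $\ell^2(\GL_m(E))$ and $\ell^2(G)$ are efficient.
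\end{lemma}

\begin{proof}
We prepare the images of the vectors of a basis one at a time, controlled by the earlier ones.
For $G$ we use an orthogonal or a symplectic basis.
By Witt's theorem the number of choices at each step does not depend on the earlier choices.
For $\GL_m$ and for the symplectic group the choices form an affine space or the complement of a proper subspace in a vector space.

In the remaining cases they are the vectors of a given non-zero length in a non-degenerate space of some dimension $d$.
Put $e=2$ if $E=F$ and $e=q+1$ otherwise. By the usual formulas for the number of points of a quadric,
\begin{equation} \label{eq: sphere}
\text{there are at least }eQ^{d-1}/3\text{ such vectors.}
\end{equation}
In orthogonal coordinates, the first $d-1$ coordinates determine $z\bar z$ for the last coordinate $z$.
This leaves at most $e$ values of $z$, which we number using discrete logarithms.
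Thus the choices are identified with a subset of $E^{d-1}\times\{1,\dots,e\}$ of density at least $\frac13$.
\end{proof}

\begin{lemma} \label{lem: transfer}
Suppose that left multiplication by $a\in\C[G]$ on $\ell^2(G)$ is efficient.
Then $\rho(a)$ is efficient for every efficient representation $\rho$.
\end{lemma}

\begin{proof}
The isometry $\mathcal Iv=\abs{G}^{-\frac12}\sum_g\ket g\otimes\rho(g)^{-1}v$ is efficient by Lemma \ref{lem: unif}.
It intertwines $\rho$ with left translation on the first factor. Hence $\rho(a)=\mathcal I^*(a\otimes1)\mathcal I$.
\end{proof}

\begin{lemma} \label{lem: phase}
Let $a_1,\dots,a_r$ be polynomially many central elements of $\C[G]$ such that the operators $\rho(a_j)$ are efficient.
Let $a_j(\pi)$ be the scalar by which $a_j$ acts on $\pi$. Then there is an efficient isometry
\[
v\mapsto\sum_\pi\Pi_\pi v\otimes\phi_\pi
\]
where the unit vector $\phi_\pi$ depends only on $a_1(\pi),\dots,a_r(\pi)$.
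With probability at least $1-\eps$, a measurement of $\phi_\pi$ yields numbers $y_j$ such that
$\abs{y_j-a_j(\pi)}\le\frac1{10}$ for all $j$.
\end{lemma}

\begin{proof}
Write $\rho(a_j)=L_j+iL_j'$ with $L_j$, $L'_j$ self-adjoint.
By Lemma \ref{lem: std} the unitary operators $e^{iL_j}$ and $e^{iL_j'}$ are efficient.
They act by scalars on each isotypic component, with arguments in $[-1,1]$.
Apply phase estimation \cite{Kit} of constant precision $O(\log(r/\eps))$ times to each of them, and take medians.
\end{proof}

\section{Parameters and Gauss sums} \label{sec: param}

\subsection{Notations}
\begin{itemize}
\item $\X$ is the direct limit of the character groups of $\F_{q^d}^*$ with respect to the norm maps.
The characters of $\F_{q^d}^*$ are the $x\in\X$ with $x^{q^d}=x$. Every finite subgroup of $\X$ is cyclic.

\item For a finite extension $k$ of $F$ and a character $\mu$ of $k^*$ let
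\[
\tau_k(\mu)=-\abs{k}^{-\frac12}\sum_{x\in k^*}\mu(x)\psi(\tr_{k/F}x).
\]
Then $\abs{\tau_k(\mu)}\le1$, with equality if $\mu\ne1$.
The Hasse--Davenport relation reads $\tau_{k'}(\mu\circ\Nm_{k'/k})=\tau_k(\mu)^{[k':k]}$.

\item The scalar $\tau_k(\mu)$ is efficient if $[k:F]$ is polynomial \cite{vDS}. Indeed, $-\tau_k(\mu)$ is the matrix coefficient
of the Fourier transform of $k$ between the unit vectors proportional to $\mu$ and $\mu^{-1}$.

\item For a product of fields $A=\prod A_i$ and a character $\alpha=\prod\alpha_i$ of $A^*$ let $\tau_A(\alpha)=\prod\tau_{A_i}(\alpha_i)$.

\item If the $A_i$ are extensions of $E$, let $s(A,\alpha)$ be the multiset of the elements
$\alpha_i^{Q^j}\in\X$, $0\le j<[A_i:E]$.
Every finite multiset in $\X$ which is stable under $x\mapsto x^Q$ arises in this way.
By the Hasse--Davenport relation $\tau_A(\alpha)$ depends only on $s=s(A,\alpha)$. We denote it by $\tau(s)$.

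\item For a character $\chi$ of $E^*$ let $\tau_s(\chi)=\tau(s\chi^{-1})$.
Thus $\abs{\tau_s(\chi)}\le1$, with equality if $\chi\notin s$.
\end{itemize}

\subsection{Almost orthogonality}

\begin{lemma} \label{lem: sep}
Let $s\ne s'$ be multisets of size $N$ in $\X$ which are stable under $x\mapsto x^Q$. Then
\[
\Big|\sum_\chi\tau_s(\chi)\overline{\tau_{s'}(\chi)}\Big|\le NQ^{\frac12}+N,
\]
where $\chi$ ranges over the characters of $E^*$.
\end{lemma}

\begin{proof}
The common part $s_0$ of $s$ and $s'$ contributes the factor $\abs{\tau_{s_0}(\chi)}^2\in[0,1]$, which equals $1$ for
all but at most $N$ characters. Removing it changes the sum by at most $N$.
So it is enough to prove the bound $lQ^{\frac12}$ for disjoint multisets $s=s(A,\alpha)$ and $s'=s(A',\alpha')$ of size $l\ge1$.
By orthogonality of characters the sum is then
\[
\pm(Q-1)Q^{-l}\sum_{\substack{x\in A^*,\ y\in A'^*\\\Nm_{A/E}x=\Nm_{A'/E}y}}\alpha(x)\alpha'(y)^{-1}\psi(\tr_{A/F}x-\tr_{A'/F}y).
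\]
The inner sum is the trace of Frobenius on $H_c^*(Z,\mathcal L)$, for a torus $Z$ over $E$ of dimension $2l-1$
and a lisse sheaf $\mathcal L$ of rank one and weight zero.
Over the algebraic closure $Z$ is the subvariety $\prod x_i=\prod y_i$ of $\mathbb G_m^{2l}$.
There $\mathcal L$ is the Artin--Schreier sheaf of $\sum x_i-\sum y_i$, tensored with the Kummer sheaves of the elements of $s$ in the
variables $x_i$ and of the inverses of the elements of $s'$ in the variables $y_i$.

Thus, up to a shift, $H_c^*(Z,\mathcal L)$ is the stalk at $1$ of the hypergeometric complex of type $(l,l)$ attached to $(s;s')$.
Since $s$ and $s'$ are disjoint, this complex is a middle extension sheaf of generic rank $l$, placed in its perverse degree
\cite[Theorem 8.4.2]{Kat}.
Hence $H_c^i(Z,\mathcal L)$ vanishes for $i\ne2l-1$ and has dimension at most $l$ for $i=2l-1$.
By Deligne's theorem \cite{Del} the inner sum is at most $lQ^{l-\frac12}$ in absolute value.
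\end{proof}

\subsection{Parameters of representations} \label{sec: DL}
The group of $F$-points of a maximal torus of $G^\circ$ has the form
\[
T=\{t\in A^*:t\bar t=1\}.
\]
Here $A$ is an \'etale $E$-algebra of dimension $N$ with an involution extending that of $E$,
and $A$ is a quadratic \'etale extension of the fixed algebra $A_0$, which has dimension $n$ over $F$.
As a $T$-module $V$ is $A\oplus E^{m-N}$, with trivial action on the second summand.
For a character $\theta$ of $T$ let
\[
\Theta(x)=\theta(\bar x/x),\ \ x\in A^*.
\]
We call $s(A,\Theta)$ the \emph{parameter} of $(T,\theta)$.

Let $R_T^\theta$ be the Deligne--Lusztig character of $G^\circ$, and let $\epsilon_G$, $\epsilon_T$ be $-1$ raised to the $F$-ranks.
We use the following results of \cite[\S\S5--7]{DL}.
\begin{enumerate}
\item Every irreducible character of $G^\circ$ occurs in some $R_T^\theta$, and it determines $(T,\theta)$ up to geometric conjugacy.
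The geometric conjugacy classes are the Frobenius stable orbits of the Weyl group on $\X^n$.
A free orbit accounts for exactly one irreducible character, namely $\epsilon_G\epsilon_TR_T^\theta$.
\item There are $q^{2\nu}$ maximal tori, and
\begin{equation} \label{eq: reg}
R_T^\theta(1)=\epsilon_G\epsilon_T\frac{\abs{G^\circ}}{q^\nu\abs{T}},\qquad
\sum_{\pi\in\Irr G^\circ}d_\pi\tr\pi=q^{-\nu}\sum_{T,\theta}\epsilon_G\epsilon_TR_T^\theta.
\end{equation}
\item If $f$ is a class function and $f(g)$ depends only on the semisimple part of $g$ then
\begin{equation} \label{eq: pconst}
\frac1{\abs{G^\circ}}\sum_{g\in G^\circ}f(g)R_T^\theta(g)=\frac1{\abs{T}}\sum_{t\in T}f(t)\theta(t).
\end{equation}
\end{enumerate}

In terms of the point $(x_1,\dots,x_n)\in\X^n$, the parameter of $(T,\theta)$ is $\{x_i^{-1}\}$ in the unitary case and
$\{x_i^{\pm1}\}$ otherwise.
It therefore depends only on the geometric conjugacy class, and it determines this class up to conjugation by $G$.
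(Conjugation by $G$ matters only for even orthogonal groups.)
So every $\pi\in\Irr G^\circ$ has a parameter $s(\pi)$.
For $\pi\in\Irr G$ we let $s(\pi)$ be the common parameter of the constituents of $\pi|_{G^\circ}$.
We put $\Pi_s=\sum_{s(\pi)=s}\Pi_\pi$.

We say that $\pi$ is \emph{regular} if the elements of $s(\pi)$ are distinct. The Weyl orbit is then free.

\begin{lemma} \label{lem: regular}
A regular $\pi\in\Irr G$ is determined by $s(\pi)$ and the sign $\pi(-1)$.
Its dimension is $\kappa q^\nu(1+O(m/q))$, where $\kappa=2$ if $G$ is an orthogonal group with $m>0$ even, and $\kappa=1$ otherwise.
\end{lemma}

\begin{proof}
If $\kappa=1$ then exactly one representation of $G^\circ$ has the given parameter, and $G$ is $G^\circ$ or $G^\circ\times\{\pm1\}$.
If $\kappa=2$ there are two. They are interchanged by $G$, and $\pi$ is induced from either of them.
The dimension is given by \eqref{eq: reg}, since $\abs{G^\circ}=q^{2\nu+n}(1+O(m/q))$ and $\abs{T}=q^n(1+O(m/q))$.
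\end{proof}

\section{The doubling operator} \label{sec: doubling}

For a character $\chi$ of $E^*$ let $\chi_0$ be $\chi^2$ if $E=F$ and $\chi|_{F^*}$ otherwise.
We say that $\chi$ is \emph{admissible} if $\chi_0\ne1$. This excludes a proportion at most $2/(q-1)$ of the characters.
Put $\chi^*(x)=\chi(\bar x)^{-1}$. Then for admissible $\chi$
\begin{equation} \label{eq: adm}
\chi\ne\chi^*\quad\text{and}\quad\chi|_{F^*}\ne1.
\end{equation}
In this section $\chi$ is admissible and $\Gamma_\chi$ is the element \eqref{eq: Gamma}.
It is supported on $G^\circ$, because an orthogonal transformation of determinant $-1$ has the eigenvalue $-1$.

\subsection{Notations}
\begin{itemize}
\item $W=V\oplus V$ with the form $\sprod{(u,u')}{(v,v')}=\sprod uv-\sprod{u'}{v'}$, and $H$ is its isometry group.
We embed $G$ in $H$ by $\iota(g)=(g,1)$.

\item $v_1,\dots,v_m$ is a basis of $V$ and $e_i=(v_i,v_i)$.
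We complete the $e_i$ to a hyperbolic basis $e_1,\dots,e_m,e_{-m},\dots,e_{-1}$ of $W$, and write elements of $H$ as matrices in this basis.

\item $P=\GL_m(E)\ltimes U$ is the stabilizer of the span $\Delta$ of $e_1,\dots,e_m$.
We have $\abs{U}=\abs{\mathfrak g}$. For $p\in P$ let $\lambda(p)=\det(p|_\Delta)$.

\item $B\subset P$ is the group of upper triangular matrices in $H$. For characters $\eta=(\eta_1,\dots,\eta_m)$ of $E^*$ let
\[
I(\eta)=\Big\{f\in\ell^2(H):f(bh)=\prod_{i=1}^m\eta_i(b_{ii})\,f(h)\text{ for all }b\in B,\ h\in H\Big\}.
\]

\item For $i<m$, $k_i=E$ and $S_i\simeq\SL_2(k_i)$ is the subgroup of $\GL_m(E)\subset P$ acting on $e_i,e_{i+1}$.
If $G$ is not orthogonal, $k_m=F$ and $S_m\simeq\SL_2(k_m)$ acts on $e_m,e_{-m}$.
In each $S_i$ let $U_i$ be the upper unitriangular subgroup and $w_i=\sm0{-1}10$.

\item If $G$ is orthogonal, $U_m=1$ and $w_m$ is the reflection which interchanges $e_m$ and $e_{-m}$.
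\end{itemize}

\subsection{Operators of rank one}
Define
\[
M_if(h)=\abs{U_i}^{-\frac12}\sum_{u\in U_i}f(w_iuh).
\]
Then $M_i$ maps $I(\eta)$ to $I(\eta')$, where $\eta'$ is obtained by interchanging $\eta_i$ and $\eta_{i+1}$ if $i<m$,
and by replacing $\eta_m$ with $\eta_m^*$ if $i=m$.
Let $\mu=\eta_i\eta_{i+1}^{-1}$ in the first case and $\mu=\eta_m|_{F^*}$ in the second.

\begin{lemma} \label{lem: rankone}
If $\mu\ne1$ then there is an efficient operator on $\ell^2(H)$ which agrees with $M_i$ on $I(\eta)$.
\end{lemma}

\begin{proof}
If $U_i=1$ then $M_i$ is a translation. Otherwise let $k=k_i$.
Under left multiplication $S_i$ acts on two rows of $h\in H$ by its standard representation, and these rows are linearly independent.
So Gaussian elimination over $k$ selects a representative in each coset $S_ih$.
This identifies $\ell^2(H)$ efficiently with $\ell^2(S_i)\otimes\ell^2(S_i\bs H)$, and $M_i$ acts on the first factor only.

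The bottom row identifies $U_i\bs S_i$ with $k^2\setminus\{0\}$, and the resulting isometry
$\ell^2(k^2\setminus\{0\})\rightarrow\ell^2(S_i)$ is efficient.
An element of $I(\eta)$ gives on each coset a function $\varphi$ on $k^2$ with $\varphi(0)=0$ and
$\varphi(av)=\mu(a)^{-1}\varphi(v)$ for $a\in k^*$.
Writing $[u,v]$ for the determinant with rows $u$ and $v$, we have
\[
M_i\varphi(v)=\abs{k}^{-\frac12}\sum_{[u,v]=1}\varphi(u).
\]
Consider the unitary Fourier transform $\hat\varphi(v)=\abs{k}^{-1}\sum_u\varphi(u)\psi(\tr_{k/F}[u,v])$.
Since $\mu\ne1$, the sum of $\varphi$ over any line through the origin vanishes.
Hence $\hat\varphi(0)=0$, and for $v\ne0$ the terms with $[u,v]=0$ cancel.
Grouping the other terms by the value of $[u,v]$ we get
\[
\hat\varphi=-\tau_k(\mu^{-1})\,M_i\varphi.
\]
The scalar $\tau_k(\mu^{-1})$ is efficient and has absolute value one, so its inverse is efficient as well.
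\end{proof}

\subsection{A circuit for $\Gamma_\chi$}

\begin{proposition} \label{prop: circuit}
For every efficient representation $\rho$ of $G$ the operator $\rho(\Gamma_\chi)$ is efficient.
In particular, the eigenvalues of $\Gamma_\chi$ have absolute value at most one.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: transfer} we may assume that $\rho$ is the left regular representation. Let
\[
w=(w_mw_{m-1}\cdots w_1)(w_mw_{m-1}\cdots w_2)\cdots(w_m).
\]
This is a reduced expression, of length $m(m+1)/2$, for the signed permutation $i\mapsto-(m+1-i)$.
The positive roots which $w$ makes negative are those of $U$.
Therefore, if we apply the operators $M_i$ in the order in which they appear in this word from left to right, the result is
\[
Mf(h)=\abs{U}^{-\frac12}\sum_{u\in U}f(wuh).
\]
Start with $\eta=(\chi,\dots,\chi)$.
Each bracket turns the last entry $\chi$ into $\chi^*$ and then moves it to the left past the remaining entries $\chi$.
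By \eqref{eq: adm}, Lemma \ref{lem: rankone} applies at every step.
So $M$ agrees on $I(\chi,\dots,\chi)$ with an efficient operator.

Next we compute the kernel of $M$. Let $\delta(h)=\det(\sprod{he_i}{e_j})_{1\le i,j\le m}$. Then
\[
\delta(php')=\overline{\lambda(p)}^{\,-1}\delta(h)\lambda(p'),\ \ p,p'\in P,
\]
and $\delta(h)\ne0$ exactly on the cell $PwP=PwU$, which is stable under inversion.
Suppose that $f(ph)=\chi(\lambda(p))f(h)$ for all $p\in P$. We claim that
\begin{equation} \label{eq: kernel}
\chi(\delta(w^{-1}))\,Mf(h)=\abs{U}^{-\frac12}\sum_{y\in P\bs H}\chi(\delta(hy^{-1}))f(y).
\end{equation}
Indeed, the summand depends only on $Py$. The cosets with $\delta(hy^{-1})\ne0$ are represented, once each, by the elements
$y=wuh$ with $u\in U$. For these $\delta(hy^{-1})=\delta(w^{-1})$.
It follows from \eqref{eq: kernel} that $Mf(ph)=\chi^*(\lambda(p))Mf(h)$.

If $h=p\iota(g)$ then $h^{-1}\Delta$ is the graph of $g$.
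Hence $(p,g)\mapsto p\iota(g)$ is injective, and its image and inverse are computed by linear algebra.
Define an isometry $J_\chi:\ell^2(G)\rightarrow I(\chi,\dots,\chi)$ by
\[
J_\chi\varphi(p\iota(g))=\abs{P}^{-\frac12}\chi(\lambda(p))\varphi(g),
\]
and by zero outside $P\iota(G)$. Since $U$ is a vector space, $J_\chi$ is efficient by Lemmas \ref{lem: std} and \ref{lem: unif}.
The same holds for $J_{\chi^*}$.

Finally, $\delta(\iota(g))=D\det(g-1)$ where $D=\det(\sprod{v_i}{v_j})$. By \eqref{eq: kernel},
\[
(J_{\chi^*})^*MJ_\chi\varphi(g)=\abs{P}^{\frac12}MJ_\chi\varphi(\iota(g))
=\frac{\chi(D)}{\chi(\delta(w^{-1}))}\abs{\mathfrak g}^{-\frac12}\sum_{y\in G}\chi(\det(gy^{-1}-1))\varphi(y).
\]
The operator on the left is efficient.
The one on the right is $\Gamma_\chi$, up to translation by $-1\in G$ and a computable scalar of absolute value one.
\end{proof}

\subsection{The eigenvalues}
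Let
\[
c(\chi)=\epsilon_G\,\chi(2)^{m-N}\tau_F(\chi_0^{-1})^{-n}.
\]
This is an efficient scalar of absolute value one.
The next formula is due to Yost-Wolff--Zelingher \cite{YZ}.
We derive it in our normalization. When $\chi\notin s(\pi)$ the norm bound of Proposition \ref{prop: circuit} gives a short proof,
and for the remaining $\chi$ we quote their theorem.

\begin{proposition} \label{prop: eigen}
The element $\Gamma_\chi$ acts on $\pi\in\Irr G$ by the scalar $c(\chi)\tau_{s(\pi)}(\chi)$.
\end{proposition}

\begin{proof}
We may work with $G^\circ$. Let $(T,\theta)$, $A$, $A_0$ and $\Theta$ be as in \S\ref{sec: DL}, with parameter $s$.
Put $\xi=\chi\circ\Nm_{A/E}$. By \eqref{eq: reg} and \eqref{eq: pconst},
\begin{equation} \label{eq: torus}
\frac{R_T^\theta(\Gamma_\chi)}{R_T^\theta(1)}=\epsilon_G\epsilon_T\,q^{-n/2}\chi(2)^{m-N}\sum_{t\in T}\theta(t)\xi(1+t).
\end{equation}
The restriction of $\xi$ to $A_0^*$ is $\xi_0=\chi_0\circ\Nm_{A_0/F}$, which is non-trivial on each factor.
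Hence for every $b\in A_0$, invertible or not,
\[
\sum_{a\in A_0^*}\xi(a)^{-1}\psi(\tr_{A_0/F}ab)=\xi(b)\,\gamma_0,\quad\text{where }
\gamma_0=\sum_{a\in A_0^*}\xi_0(a)^{-1}\psi(\tr_{A_0/F}a).
\]
Write $x\in A^*$ as $ay$, with $a\in A_0^*$ and $y$ in a set of coset representatives.
By Hilbert's Theorem 90, $y\mapsto\bar y/y$ is a bijection from this set onto $T$. We get
\[
\sum_{x\in A^*}\Theta(x)\xi(x)^{-1}\psi(\tr_{A/F}x)
=\gamma_0\sum_y\theta(\bar y/y)\xi(y)^{-1}\xi(y+\bar y)=\gamma_0\sum_{t\in T}\theta(t)\xi(1+t).
\]
We have $\abs{A}=q^{2n}$ and $\abs{A_0}=q^n$, and the number of factors of $A$ exceeds that of $A_0$ by the $F$-rank of $T$. Thus
\[
\sum_{t\in T}\theta(t)\xi(1+t)=\epsilon_T\,q^{n/2}\frac{\tau_A(\Theta\xi^{-1})}{\tau_{A_0}(\xi_0^{-1})}
=\epsilon_T\,q^{n/2}\frac{\tau_s(\chi)}{\tau_F(\chi_0^{-1})^n},
\]
and \eqref{eq: torus} equals $c(\chi)\tau_s(\chi)$.

Let $\gamma(\pi)$ be the eigenvalue of $\Gamma_\chi$ on $\pi$.
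By \eqref{eq: reg}, $\sum_{s(\pi)=s}d_\pi\tr\pi$ is a linear combination of the $R_T^\theta$ with parameter $s$.
Evaluating it at $\Gamma_\chi$ and at $1$ we obtain
\[
\sum_{s(\pi)=s}d_\pi^2\gamma(\pi)=c(\chi)\tau_s(\chi)\sum_{s(\pi)=s}d_\pi^2.
\]
It remains to see that $\gamma(\pi)$ is the same for all $\pi$ in this sum.
If $\chi\notin s$ then a weighted mean of the $\gamma(\pi)$ has absolute value one, while $\abs{\gamma(\pi)}\le1$ by
Proposition \ref{prop: circuit}. So they are all equal.
In general, the main theorem of \cite{YZ} states that for $q$ odd and $\chi$ admissible $\gamma(\pi)$ is constant on every
geometric Lusztig series of $G^\circ$. It is also invariant under conjugation by $G$, since $\Gamma_\chi$ is central in $\C[G]$.
\end{proof}

\section{Fourier sampling: I} \label{sec: weak}

Let $r=\lceil C_0\log(\abs{G}/\eps)\rceil$, and draw $\chi_1,\dots,\chi_r$ independently and uniformly from the admissible characters.
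The \emph{signature} of a parameter $s$ is
\[
\sig(s)=(\tau_s(\chi_1),\dots,\tau_s(\chi_r))\in\C^r.
\]
On $\C^r$ we use the norm $\norm{y}=(r^{-1}\sum_j\abs{y_j}^2)^{\frac12}$.

\begin{theorem} \label{thm: main}
Assume \eqref{eq: large}.
\begin{enumerate}
\item \label{part: sep} With probability at least $1-\eps$ over the choice of the $\chi_j$, we have $\norm{\sig(s)-\sig(s')}\ge1$
for all pairs of distinct parameters $s$, $s'$ of $G$.
\item \label{part: meas} For every efficient representation $(\rho,\V)$ of $G$ there is an efficient isometry
\[
v\mapsto\sum_s\Pi_sv\otimes\phi_s,\ \ v\in\V,
\]
such that a measurement of $\phi_s$ yields, with probability at least $1-\eps$, a vector $y$ with $\norm{y-\sig(s)}\le\frac1{10}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s\ne s'$. The mean of $\abs{\tau_s(\chi)}^2$ over all $\chi$ is $1-O(m/q)$, and likewise for $s'$.
By Lemma \ref{lem: sep} the mean of $\abs{\tau_s(\chi)-\tau_{s'}(\chi)}^2$ is therefore $2+O(mq^{-\frac12})$.
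This remains true for the mean over the admissible characters, which by \eqref{eq: large} is at least $\frac32$.
The function takes values in $[0,4]$, so by Hoeffding's inequality its mean over $\chi_1,\dots,\chi_r$ is less than $1$
with probability at most $e^{-r/32}$. There are at most $\abs{G}^2$ pairs $(s,s')$. This proves the first part.

By Propositions \ref{prop: circuit} and \ref{prop: eigen} the central element $a_j=c(\chi_j)^{-1}\Gamma_{\chi_j}$ acts efficiently
on $\V$, and $a_j(\pi)=\tau_{s(\pi)}(\chi_j)$. The second part follows from Lemma \ref{lem: phase}.
\end{proof}

In other words, up to the permitted error, the circuit chooses $s$ with probability $\norm{\Pi_sv}^2$ and leaves the register
in the state proportional to $\Pi_sv$.
The outcome $y$ determines $s$, and two outcomes $y$, $y'$ come from the same parameter if and only if $\norm{y-y'}<\frac12$.

\begin{corollary} \label{cor: proj}
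Let a parameter $s=s(A,\alpha)$ be given by the fields $A_i$ and the characters $\alpha_i$.
Then $\Pi_s$ is efficient in every efficient representation.
So is $\Pi_\pi$, for a regular $\pi$ given by $s(\pi)$ and $\pi(-1)$.
\end{corollary}

\begin{proof}
The scalars $\tau_s(\chi_j)$ are efficient, so $\sig(s)$ can be estimated to within $\frac1{10}$ as in Lemma \ref{lem: phase}.
Apply the isometry of Theorem \ref{thm: main}, project onto the outcomes whose distance from the estimate is less than $\frac12$,
and apply the adjoint of the isometry.
The random choices can be made in superposition, in an ancilla. The result is $\Pi_s$ up to an error $O(\eps)$.
By Lemma \ref{lem: regular}, for regular $\pi$ we have $\Pi_\pi=\frac12(1+\pi(-1)\rho(-1))\Pi_{s(\pi)}$.
\end{proof}

\begin{corollary} \label{cor: weak}
The measurement of Theorem \ref{thm: main}, followed by a measurement of $\rho(-1)$, separates the isotypic component of each regular
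representation from all other isotypic components.
It thus performs weak Fourier sampling outside a subset of $\Irr G$ of Plancherel measure $O(1/q)$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem: regular} with Lemma \ref{lem: planch} below.
\end{proof}

\begin{remark}
By Corollary \ref{cor: proj}, deciding whether a given regular $\pi$ occurs in an efficient representation is in $\mathsf{QMA}$.
See \cite{BCG} for statements of this kind for symmetric groups.
\end{remark}

\section{Fourier sampling: II} \label{sec: strong}

\subsection{A chain of subgroups}
Choose an orthogonal basis of $V$, or a symplectic basis in which the two vectors of each hyperbolic pair are consecutive.
Let $K_i$ be the pointwise stabilizer of the first $m-i$ basis vectors, so that
\[
1=K_0\subset K_1\subset\dots\subset K_m=G.
\]
Each $K_i$ is a classical group in $i$ variables of the same type as $G$, except when $G$ is symplectic and $i=2l+1$ is odd.
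In that case $K_i=\Sp_{2l}\ltimes\Heis$, where $\Heis$ is the Heisenberg group of order $q^{2l+1}$ with center $F$.
For $a\in F^*$ let $\omega_a$ be the Heisenberg--Weil representation of $K_i$ with central character $\psi(a\,\cdot)$ \cite{Ger}.
It has dimension $q^l$, and the irreducible representations of $K_i$ with this central character are the $\sigma\otimes\omega_a$
with $\sigma\in\Irr\Sp_{2l}$.
We call $\sigma\otimes\omega_a$ regular if $\sigma$ is regular. The representations which are trivial on the center of $\Heis$ are not regular.

The \emph{label} of a representation $\pi$ of a classical group is $(s(\pi),\pi(-1))$.
The label of $\sigma\otimes\omega_a$ is $(s(\sigma),a)$, and all representations of $\Sp_{2l}\ltimes\Heis$ which are trivial on
the center of $\Heis$ receive the label $0$.
By Lemma \ref{lem: regular}, a regular representation of $K_i$ does not share its label with any other.

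\begin{lemma} \label{lem: chain}
In an efficient representation $(\rho,\V)$ of $G$, the label of $K_i$ can be measured efficiently in the sense of
Theorem \ref{thm: main}, with parameters reported by their signatures.
\end{lemma}

\begin{proof}
Only the case $K_i=\Sp_{2l}\ltimes\Heis$ requires an argument.
We measure $a$ by the Fourier transform on the center of $\Heis$.
For $a\ne0$ the corresponding eigenspace of $\V$ is $\V_a'\otimes\omega_a$, where $\V'_a$ is a representation of $\Sp_{2l}$.
Let $\rho'$ be the representation of $\Sp_{2l}$ on $\V$ which acts on the factors $\V_a'$ only, and trivially on the eigenspace $a=0$.
By Theorem \ref{thm: main} it is enough to show that $\rho'$ is efficient.

For $a\ne0$ we have $\rho'(g)=\rho(g)(1\otimes\omega_a(g))^{-1}$.
Gaussian elimination writes $g$ as a product of polynomially many transvections.
Let $t$ be a transvection in the direction $v$, and regard the line $Fv$ as a subgroup of $\Heis$.
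The formulas of the Schr\"odinger model show that $\omega_a(t)$ acts on the eigenspace of $Fv$ with character $xv\mapsto\psi(bx)$
by the scalar $\psi(cb^2/a)$, where $c\in F$ is read off from $t$.
So $1\otimes\omega_a(t)$ is obtained by computing $a$ and $b$ with abelian Fourier transforms, multiplying by this scalar,
and uncomputing.
\end{proof}

\subsection{Gelfand--Tsetlin vectors}
A \emph{pattern} is a sequence $\mathbf p=(\pi_0,\dots,\pi_m)$ with $\pi_i\in\Irr K_i$.
The projections $\Pi_{\pi_i}$ commute. We denote their product by $\Pi_{\mathbf p}$.
Its rank on $\pi_m$ is the product over $i$ of the multiplicities of $\pi_{i-1}$ in $\pi_i$.
We say that $\mathbf p$ is \emph{good} if all $\pi_i$ are regular and all these multiplicities equal one.
In that case we choose a unit vector $v_{\mathbf p}$ in the line $\Pi_{\mathbf p}\pi_m$.
For good patterns $\mathbf p$, $\mathbf p'$ with the same last term $\pi$ let
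\[
f_{\mathbf p,\mathbf p'}(g)=(d_\pi/\abs{G})^{\frac12}\sprod{v_{\mathbf p}}{\pi(g)v_{\mathbf p'}}.
\]
By the Schur orthogonality relations these functions are part of an orthonormal Fourier basis of $\ell^2(G)$.

\begin{theorem} \label{thm: strong}
Assume \eqref{eq: large}.
\begin{enumerate}
\item The number of functions $f_{\mathbf p,\mathbf p'}$ is $(1-O(m/q))\abs{G}$.
\item There is a projective measurement on $\ell^2(G)$, efficient in the sense of Theorem \ref{thm: main}, among whose projections
are the projections onto all the lines $\C f_{\mathbf p,\mathbf p'}$.
The outcome for $f_{\mathbf p,\mathbf p'}$ consists of the labels of the terms of $\mathbf p$ and of the contragredients of
the terms of $\mathbf p'$, with parameters reported by their signatures.
\end{enumerate}
\end{theorem}

\begin{proof}
As a representation of $K_i$ under left translation, $\ell^2(G)$ is a multiple of $\ell^2(K_i)$.
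Hence the patterns with prescribed $\pi_i=\pi$ and $\pi_{i-1}=\sigma$ account for the fraction
$d_\pi d_\sigma\mu(\pi,\sigma)/\abs{K_i}$ of its dimension, where $\mu(\pi,\sigma)$ is the multiplicity of $\sigma$ in $\pi$.
By Lemmas \ref{lem: planch} and \ref{lem: mult}, summed over $i$, the good patterns account for a fraction $1-O(m/q)$.
The same holds for right translation. The intersection of the two subspaces is spanned by the $f_{\mathbf p,\mathbf p'}$.
This proves the first part.

For the second part apply Lemma \ref{lem: chain}, with error $\eps/2m$, to $K_1,\dots,K_m$ in the left and in the right regular representation.
These $2m$ measurements commute, so together they form a projective measurement.
No other pattern has the same labels as a good pattern.
Therefore the projection attached to the stated outcome has the image $\C f_{\mathbf p,\mathbf p'}$.
\end{proof}

\appendix
\section{Two counting lemmas}

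We continue to assume \eqref{eq: large}.

\begin{lemma} \label{lem: planch}
The non-regular representations of $G$ have Plancherel measure $O(1/q)$. The same holds for each of the groups $K_i$.
\end{lemma}

\begin{proof}
For $\Sp_{2l}\ltimes\Heis$ the Plancherel measure makes $a$ uniform, and given $a\ne0$ it makes $\sigma$ Plancherel distributed.
So it is enough to consider a classical group, and we may pass to $G^\circ$.
By \eqref{eq: reg}, $s(\pi)$ is distributed like the parameter of a uniform character of a uniformly chosen maximal torus $T$.

The tori are classified by the Frobenius conjugacy classes of the Weyl group.
The number of tori in a class is $\abs{G^\circ}/\abs{T}$ times the proportion of the Weyl group which lies in that class, and
$\abs{G^\circ}/\abs{T}\le2q^{2\nu}$.
The degrees over $F$ of the factors of $A_0$ form the cycle type of the underlying permutation of $n$ letters.
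Hence each cycle type occurs with at most twice the probability that it has for a uniform permutation.
In particular the expected number of factors of degree $d$ is at most $2/d$, and the expected number of pairs of them is at most $2/d^2$.

A factor of degree $d$ contributes to the parameter the block
\[
\{x^{(-q)^j}:0\le j<d\}\ \text{ if }E\ne F,\qquad\{x^{\pm q^j}:0\le j<d\}\ \text{ if }E=F.
\]
Here $x$ is uniform in a subgroup of $\X$ of order $q^d\pm1$, independently for different factors.
Suppose that the block has a repeated element. Since $x^{q^d}=x^{\pm1}$, we then have $x^{q^j\pm1}=1$ for some $0\le j\le d/2$,
with a non-zero exponent. This has probability $O(q^{-\lceil d/2\rceil})$.
The elements of a block form one orbit under $x\mapsto x^{-q}$, respectively under $x\mapsto x^{\pm q}$.
So two blocks without repetitions which meet are equal, and in particular have the same $d$.
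For a given pair this has probability at most $2d/(q^d-1)$.
Altogether, the probability of a repetition is $O(\sum_{d\ge1}q^{-\lceil d/2\rceil})=O(1/q)$.
\end{proof}

Exact branching laws for Deligne--Lusztig characters are known in many cases, for instance by \cite{Ree} and \cite{LMS}.
For us a second moment estimate is enough.

\begin{lemma} \label{lem: mult}
Let $K=K_i$ and $K'=K_{i-1}$. Then
\[
\sum\frac{d_\pi d_\sigma\mu(\pi,\sigma)}{\abs{K}}=O(1/q),
\]
where the sum is over the regular $\pi\in\Irr K$ and $\sigma\in\Irr K'$ with $\mu(\pi,\sigma)\ge2$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(\pi,\sigma)$ and $x=d_\pi d_\sigma/\abs{K'}$.
For regular pairs Lemma \ref{lem: regular} gives $x=1+O(m/q)$. Indeed, the powers of $q$ cancel by the identities
\begin{gather*}
\tbinom i2+\tbinom{i-1}2=(i-1)^2\quad\text{(unitary)},\qquad
\lfloor\tfrac{(i-1)^2}4\rfloor+\lfloor\tfrac{(i-2)^2}4\rfloor=\tbinom{i-1}2\quad\text{(orthogonal)},\\
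l^2+(l^2-l)=2l^2-l\quad(K=\Sp_{2l}),\qquad(l^2+l)+l^2=2l^2+l\quad(K'=\Sp_{2l}),
\end{gather*}
and for orthogonal groups with $i\ge2$ the factor $\kappa=2$ of one of the two representations cancels the index of $K'^\circ$ in $K'$.
Thus $x\le\frac32$, and so $\mu x\le12(\mu-x)^2$ if $\mu\ge2$.

Now sum over all pairs $(\pi,\sigma)$. We have $\sum\mu x=\sum x^2=\abs{K}/\abs{K'}$.
Moreover $\sum\mu^2$ is the dimension of the centralizer of $K'$ in $\C[K]$, which is $\abs{K'}^{-1}\sum_{h\in K'}\abs{C_K(h)}$.
It follows that the sum in the lemma is at most
\[
12\frac{\abs{K'}}{\abs{K}}\sum_{\pi,\sigma}(\mu-x)^2=12\,\Sigma,\quad\text{where }
\Sigma=\frac1{\abs{K}}\sum_{1\ne h\in K'}\abs{C_K(h)}.
\]

For a conjugacy class $\mathcal C$ of a classical group let $j(\mathcal C)$ be the rank of $g-1$ for $g\in\mathcal C$.
Suppose that $K$ is classical. Then $\Sigma$ is the sum over the non-trivial classes $\mathcal C$ of $K$ of $\abs{\mathcal C\cap K'}/\abs{\mathcal C}$,
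which is the proportion of points of $K/K'$ fixed by an element of $\mathcal C$.
This proportion is $O(Q^{-j(\mathcal C)})$. In the symplectic case this is clear, since $K/K'$ is the set of non-zero vectors.
Otherwise $K/K'$ is the set of vectors of a given non-zero length, each line contains at most $e$ of them, and we use \eqref{eq: sphere}.
If instead $K=K'\ltimes\Heis$ then $C_K(h)=C_{K'}(h)\ltimes C_{\Heis}(h)$, and $\Sigma$ is the sum of $q^{-j(\mathcal C)}$ over the non-trivial
classes of $K'$.

It therefore remains to show that $\sum_{\mathcal C\ne1}Q^{-j(\mathcal C)}=O(1/q)$ for a classical group.
Decompose the space into the generalized $1$-eigenspace of $g\in\mathcal C$ and its orthogonal complement.
Let $b$ be the rank of $g-1$ on the former and $a$ the dimension of the latter, so that $j(\mathcal C)=a+b$.
There are at most two isometry types for the complement.
By \cite[\S3]{FG} its isometry group has $O(q^a)$ conjugacy classes if $E\ne F$, and $O(q^{\lfloor a/2\rfloor})$ if $E=F$.
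The Jordan type of $g$ on the generalized $1$-eigenspace is determined by a partition of $b$.
It has at most $b+1$ distinct block sizes, and so it accounts for at most $2^{b+1}$ classes \cite{Wal}.
This leaves $O(4^b)$ possibilities for that part. Our sum is thus bounded by a constant times
\[
\sum_{a+b\ge1}q^{-\lceil a/2\rceil}(4/q)^b=O(1/q).\qedhere
\]
\end{proof}

\end{document}
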